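\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\od}{\mathrm{o}}
\newcommand{\ev}{\mathrm{e}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\nor}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Topological recursion for $r$-spin integrals]{A direct proof of the topological recursion for the $r$-ELSV integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
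Shadrin, Spitz, and Zvonkine proved that the integrals in the $r$-ELSV formula satisfy the topological recursion on the curve $x=-y^r+\log y$. We deduce their theorem directly from Chiodo's formula and the Witten--Kontsevich theorem, without the correspondence between topological recursion and cohomological field theories. Chiodo's formula is a differential equation in the parameter of the Chern polynomial. This equation preserves the quadratic loop equation, which at parameter zero is the Witten--Kontsevich theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we give a short proof of the main theorem of~\cite{SSZ}, which shows that the $r$-ELSV formula and the $r$-Bouchard--Mari\~no recursion for Hurwitz numbers with completed cycles are equivalent. The proof works for all $r\geq 1$, in every genus, and for any number of marked points.

\subsection{The $r$-spin integrals}

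Let $2g-2+n>0$ and $a_1,\dots,a_n\in\{0,\dots,r-1\}$. Denote by $\oM^{1/r}_{g,n;a_1,\dots,a_n}$ the compactified moduli space of curves with an $r$th root $\cL$ of the canonical bundle twisted by $-a_i$ at the $i$th marked point. It is empty unless $r$ divides $2g-2-\sum a_i$, and in that case its projection $\pi$ to $\oM_{g,n}$ has degree $r^{2g-1}$. Let $p$ be the projection of the universal curve and put $\cS=c(-R^\bullet p_*\cL)$.

Given positive integers $k_1,\dots,k_n$, define $p_i$, $a_i$, and $m$ by
\[
k_i=rp_i+(r-1-a_i),\qquad rm=2g-2+n+\textstyle\sum k_i .
\]
The generating series of the $r$-ELSV integrals is
\begin{equation}\label{eq:F}
F_{g,n}=\sum_{k_1,\dots,k_n\geq1} r^{m+2g-2+n}
\prod_{i=1}^n\frac{(k_i/r)^{p_i}}{p_i!}\,e^{k_ix_i}
\int\limits_{\oM^{1/r}_{g,n;a_1,\dots,a_n}}\!\!\!\!
\frac{\cS}{\prod_i\bigl(1-\frac{k_i}{r}\psi_i\bigr)} .
\end{equation}
In~\cite{SSZ} it is called $F_{g,r}(x_1,\dots,x_n)$.

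\subsection{The topological recursion}

Consider $x=-y^r+\log y$ on the Riemann sphere with coordinate $y$. The form $\dd x$ has $r$ simple zeros. Near each of them let $\sigma$ be the local involution that preserves $x$. The recursion of Chekhov, Eynard, and Orantin~\cite{EO} starts from $\cW_{0,1}=y\,\dd x$ and $\cW_{0,2}=\dd y_1\dd y_2/(y_1-y_2)^2$. For $2g-1+n>0$ it sets
\begin{multline}\label{eq:TR}
\cW_{g,n+1}(y_0,y_{[n]})=\sum_{\dd x(c)=0}\ \Res_{y=c}\
\frac{\frac12\int_{\sigma y}^{y}\cW_{0,2}(y_0,\cdot)}{(y-\sigma y)\,\dd x(y)}
\Bigl[\cW_{g-1,n+2}(y,\sigma y,y_{[n]})\\
+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=[n]}}
\cW_{g_1,|I_1|+1}(y,y_{I_1})\,\cW_{g_2,|I_2|+1}(\sigma y,y_{I_2})\Bigr].
\end{multline}
Here $[n]=\{1,\dots,n\}$, and the prime excludes the terms containing $\cW_{0,1}$. Some authors use the opposite sign for the kernel, which multiplies $\cW_{g,n}$ by $(-1)^n$.

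\subsection{Main theorem}

\begin{theorem}[Shadrin, Spitz, Zvonkine~\cite{SSZ}]\label{thm:main}
Let $r\geq1$, $n\geq1$, and $2g-2+n>0$. Expanding near $y_1=\dots=y_n=0$ in the coordinates $e^{x_i}$, we have
\[
\cW_{g,n}=\dd_1\cdots\dd_nF_{g,n}.
\]
\end{theorem}

The two unstable cases are treated in Remark~\ref{rem:unstable}. Let $H_{g,n}$ be the $n$-point function of Hurwitz numbers with completed $(r+1)$-cycles. The $r$-ELSV formula states that $H_{g,n}=F_{g,n}$, and the $r$-Bouchard--Mari\~no recursion states that $\dd_1\cdots\dd_nH_{g,n}=\cW_{g,n}$. By the theorem, each implies the other. Both were later established in~\cite{DKPS} with the help of this equivalence.

The proof in~\cite{SSZ} extends Eynard's computation~\cite{E11} for $r=1$, and it was streamlined and generalized in~\cite{LPSZ}. Both versions rest on the theorem of~\cite{DOSS,E14} that identifies the recursion with Givental's sum over graphs. They compute the Laplace transforms of $\dd y$ and $\cW_{0,2}$ at the critical points, extract an $R$-matrix and a topological field theory, and match these with the data of $\cS$ after a change of basis. Xiong and Zhou~\cite{XZ} recently reproved the identification theorem by comparing two explicit recursions for correlators.

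We keep two inputs of these proofs: Chiodo's formula, with the standard restriction properties of $\cS$, and the Witten--Kontsevich theorem, on which the identification theorem is itself built. We do not use the identification theorem, sums over graphs, or any lemma of~\cite{SSZ}. The shortcut is Lemma~\ref{lem:xi}. The rational functions whose expansions at the origin give the prefactors in~\eqref{eq:F} have, at a critical point, odd parts given by the Bernoulli series in Chiodo's formula. A first-order operator built from these odd parts therefore commutes with Chiodo's differential equation, and its square gives the loop equation. We need one critical point and one Euler integral.

The techniques have earlier sources. Transporting the Virasoro constraints as the square of a current is the method of Kostov and Orantin~\cite{KO} and of Milanov~\cite{Mil}, whose argument in singularity theory is the closest to ours; see also~\cite{Al,XZ}. For $r=1$, conjugated Virasoro constraints were studied in~\cite{MM,GW}. The operator of Lemma~\ref{lem:A} goes back to~\cite{FP,Giv} for $r=1$ and to~\cite{CZ,CR} in general. The functions $\xi_a$ and their expansion at the origin appear in~\cite{SSZ}, and Stirling's series is used in~\cite{E11,SSZ}. Identity~\eqref{eq:split} is an explicit instance of a factorization property found in~\cite{E14}. The passage from loop equations to residues is standard~\cite{BEO}. We prove all of these steps in the form in which we need them.

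\subsection{Plan of the paper}

Section~\ref{sec:S} states the two inputs and writes them as differential equations. Section~\ref{sec:proof} reduces the theorem to the loop equations and then proves these.

\subsection{Notation}

\begin{itemize}
\item The indices $a,b$ run over $\{0,\dots,r-1\}$, and $\bar a$ is the index with $a+\bar a\equiv-2 \pmod r$.
\item $\zeta$ runs over the $r$th roots of unity.
\item $B_j$ is the $j$th Bernoulli polynomial. We have $B_j(1-v)=(-1)^jB_j(v)$, and $B_j(0)=B_j(1)$ for $j\geq2$.
\item $f^{\ev}$ and $f^{\od}$ are the even and odd parts of a Laurent series $f(z)$, and $[f]_{<0}$ is its polar part.
\item In a normally ordered product $\nor{\ \cdot\ }$, derivatives are placed to the right of multiplication operators.
\end{itemize}

\section{The class $\cS$ and its partition function}\label{sec:S}

\subsection{Chiodo's formula}

Consider the space of $r$-spin curves with a chosen node and a chosen branch of index $a$ at that node. Let $\iota_a$ be its map to $\oM^{1/r}_{g,n;a_1,\dots,a_n}$. Let $\psi'$ and $\psi''$ be the cotangent classes of the coarse curve at the chosen branch and at the other one.

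\begin{theorem}[{Chiodo~\cite[Theorem 1.1.1]{Chi}}]\label{thm:chiodo}
For $j\geq1$,
\begin{multline*}
(j+1)!\,\ch_j(R^\bullet p_*\cL)=B_{j+1}(\tfrac1r)\,\kappa_j
-\sum_{i=1}^nB_{j+1}(\tfrac{a_i+1}r)\,\psi_i^j\\
+\frac r2\sum_aB_{j+1}(\tfrac{a+1}r)\,(\iota_a)_*\!\!\sum_{d+d'=j-1}\!\!(\psi')^d(-\psi'')^{d'} .
\end{multline*}
\end{theorem}

We use it together with two standard properties; see~\cite{CZ,CR} and~\cite[Section~2]{LPSZ}. Our signs and normalizations agree with~\cite[Corollary~4]{JPPZ}.
\begin{itemize}
\item[(S1)] The class $\pi_*\cS$ for the indices $(a_1,\dots,a_n,0)$ is the pull-back of $\pi_*\cS$ for $(a_1,\dots,a_n)$.
\item[(S2)] Normalization at the node maps the source of $\iota_a$ with degree one to the disjoint union of $\oM^{1/r}_{g-1,n+2}$ and the products $\oM^{1/r}_{g_1,|I_1|+1}\times\oM^{1/r}_{g_2,|I_2|+1}$, where the new points have indices $a$ and $\bar a$. The class $\iota_a^*\cS$ is the pull-back of $\cS$ or of $\cS\boxtimes\cS$, respectively.
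\end{itemize}

\subsection{The differential equation}

Let $\cS_u=\sum_ju^jc_j(-R^\bullet p_*\cL)$, and let $\langle\tau^{a_1}_{d_1}\cdots\tau^{a_n}_{d_n}\rangle_g$ be the integral of $\cS_u\prod\psi_i^{d_i}$ over $\oM^{1/r}_{g,n;a_1,\dots,a_n}$. It is a multiple of $u^{3g-3+n-\sum d_i}$. Summing over all stable $(g,n)$, including those with $n=0$, put
\[
\cF=\sum_{g,n}\frac{\hbar^{g-1}}{n!}\sum_{a_i,d_i}
\langle\tau^{a_1}_{d_1}\cdots\tau^{a_n}_{d_n}\rangle_g\,t^{a_1}_{d_1}\cdots t^{a_n}_{d_n},
\qquad Z=e^{\cF}\in\C[\hbar^{\pm1}][[u,t]].
\]
For $d\geq0$ and $j\geq1$ set $q^a_d=t^a_d-\delta_{a,0}\delta_{d,1}$ and
\[
P^a_d=\frac{\partial}{\partial t^a_d},\qquad
P^a_{-1-d}=\frac{(-1)^d}{r\hbar}\,q^{\bar a}_d,\qquad
\beta_{a,j}=(-1)^ju^{j-1}\frac{B_{j+1}(\frac{a+1}r)}{j+1}.
\]
Then $\beta_{\bar a,j}=(-1)^{j-1}\beta_{a,j}$, and for all $d,d'\in\Z$ we have
\begin{equation}\label{eq:PP}
[P^a_d,P^b_{d'}]=\frac{(-1)^d}{r\hbar}\,\delta_{b,\bar a}\,\delta_{d+d',-1}.
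\end{equation}

\begin{lemma}\label{lem:A}
The operator
\[
A=\frac{r\hbar}2\sum_a\sum_{j\geq1}\beta_{a,j}
\sum_{\substack{d,d'\in\Z\\ d+d'=j-1}}(-1)^{d'}P^a_dP^{\bar a}_{d'}
\]
satisfies $\partial_uZ=AZ$ and $[A,P^a_d]=\sum_{j\geq1}\beta_{a,j}P^a_{d+j}$ for all $d\in\Z$.
\end{lemma}

\begin{proof}
The two factors in each summand commute, and the summand is unchanged when $(a,d)$ and $(\bar a,d')$ are exchanged. Hence~\eqref{eq:PP} gives the commutator, and
\[
A=\sum_{a,j}\beta_{a,j}\Bigl(-\sum_{d\geq0}q^a_d\frac{\partial}{\partial t^a_{d+j}}
+\frac{r\hbar}2\sum_{\substack{d,d'\geq0\\ d+d'=j-1}}(-1)^{d'}
\frac{\partial^2}{\partial t^a_d\,\partial t^{\bar a}_{d'}}\Bigr).
\]
Now substitute Theorem~\ref{thm:chiodo} into
\[
\partial_u\cS_u=\cS_u\sum_{j\geq1}(-1)^ju^{j-1}j!\,\ch_j(R^\bullet p_*\cL).
\]
By (S1), multiplication by $\kappa_j$ amounts to an extra insertion $\tau^0_{j+1}$. (On $\oM_{0,3}$ and $\oM_{1,1}$, where no point can be forgotten, this insertion gives zero.) This is the term of $A$ that comes from the shift in $q^0_1$. The classes $\psi_i^j$ give the other first-order terms. By (S2), the class $(\iota_a)_*\bigl((\psi')^d(\psi'')^{d'}\bigr)$ contributes
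\[
\hbar\bigl(P^a_dP^{\bar a}_{d'}\cF+P^a_d\cF\cdot P^{\bar a}_{d'}\cF\bigr)=\hbar\,Z^{-1}P^a_dP^{\bar a}_{d'}Z,
\]
which gives the second-order terms.
\end{proof}

\subsection{The initial condition}

Let $Z^{\pt}(\hbar;T)$ be the partition function formed in the same way from the numbers $\int_{\oM_{g,n}}\prod\psi_i^{d_i}$ and variables $T_0,T_1,\dots$. Whether or not the space of roots is empty, the degree of $\pi$ equals $r^{2g-2}\sum_\zeta\zeta^{2g-2-\sum a_i}$. Therefore
\begin{equation}\label{eq:Z0}
Z|_{u=0}=\prod_\zeta Z^{\pt}(r^2\zeta^2\hbar;T^\zeta),\qquad T^\zeta_d=\sum_a\zeta^{-a}t^a_d .
\end{equation}

\begin{theorem}[Witten, Kontsevich~\cite{Wit,Kon}, in the form of~\cite{DVV}]\label{thm:WK}
Let
\[
J^{\pt}(z)=\sum_{d\geq0}\Bigl(\frac{(2d+1)!!}{z^{2d+3}}\frac{\partial}{\partial T_d}
+\frac{z^{2d-1}}{(2d-1)!!}\,\frac{T_d-\delta_{d,1}}{\hbar}\Bigr).
\]
Then the operator $[\nor{J^{\pt}(z)^2}]_{<0}+\frac1{4\hbar z^4}$ annihilates $Z^{\pt}$.
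\end{theorem}

Indeed, for $l\geq-1$ the coefficient of $z^{-2l-4}$ in this operator is $2/\hbar$ times the usual Virasoro operator
\begin{multline*}
\sum_{d\geq\max(0,-l)}\frac{(2d+2l+1)!!}{(2d-1)!!}(T_d-\delta_{d,1})\frac{\partial}{\partial T_{d+l}}\\
+\frac\hbar2\sum_{d+d'=l-1}(2d+1)!!\,(2d'+1)!!\frac{\partial^2}{\partial T_d\partial T_{d'}}
+\delta_{l,-1}\frac{T_0^2}{2\hbar}+\frac{\delta_{l,0}}8 .
\end{multline*}

\section{Topological recursion for the $r$-spin integrals}\label{sec:proof}

We rescale the curve by putting
\[
Y=r^{1/r}y,\qquad X=rx+\log r=r\log Y-Y^r,
\]
and we set
\[
D=\frac{\dd}{\dd X}=\frac{Y}{r(1-Y^r)}\frac{\dd}{\dd Y},\qquad
\xi_a=\frac{Y^{r-1-a}}{1-Y^r}.
\]
The critical points are now $Y=\zeta$. At each of them we use the local coordinate $z=(1-Y^r)+\cdots$ defined by $z^2/2=Y^r-1-\log Y^r$. Then $\dd X=-z\,\dd z$ and $\sigma z=-z$. The operator $D=-z^{-1}\dd/\dd z$ preserves parity and is invertible on odd Laurent series. For $d\geq0$,
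\begin{equation}\label{eq:Dz}
D^{d+1}z^{-1}=\frac{(2d+1)!!}{z^{2d+3}},\qquad (-D)^{-d}z^{-1}=\frac{z^{2d-1}}{(2d-1)!!}.
\end{equation}

Define rational functions $W_{0,1}=Y$, $W_{0,2}=D_1D_2\log(Y_1-Y_2)$ and, for stable $(g,n)$,
\begin{equation}\label{eq:W}
W_{g,n}=\sum_{a_i,d_i}\langle\tau^{a_1}_{d_1}\cdots\tau^{a_n}_{d_n}\rangle_g\big|_{u=1}
\prod_{i=1}^nD^{d_i+1}\xi_{a_i}(Y_i).
\end{equation}
An argument $\pm z$ of these functions stands for $Y(\pm z)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\chi=2g-2+n$. Since
\[
r^{m+\chi}\prod e^{k_ix_i}=r^{(1+1/r)\chi}\prod e^{k_iX_i/r},
\]
the expansion of $\xi_a$ in Lemma~\ref{lem:xi}(a) below gives
\[
\dd_1\cdots\dd_nF_{g,n}=r^{(1+1/r)\chi}\,W_{g,n}\,\dd X_1\cdots\dd X_n .
\]
As $Y\dd X=r^{1+1/r}y\,\dd x$, the forms $\cW_{g,n}$ are $r^{(1+1/r)\chi}$ times those that~\eqref{eq:TR} produces from $(X,Y)$. Also $W_{0,2}\,\dd X_1\dd X_2=\cW_{0,2}$. So it suffices to show that the forms $W_{g,n}\prod\dd X_i$ satisfy~\eqref{eq:TR} for $(X,Y)$.

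Let $2g-1+n>0$, fix generic $Y_0,\dots,Y_n$, and write $W=W_{g,n+1}(\cdot,Y_{[n]})$. Lemma~\ref{lem:loop} below says that at every critical point both $W^{\ev}$ and
\begin{multline}\label{eq:Q}
Q=W_{g-1,n+2}(z,-z,Y_{[n]})\\
+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=[n]}}
W_{g_1,|I_1|+1}(z,Y_{I_1})\,W_{g_2,|I_2|+1}(-z,Y_{I_2})
\end{multline}
are regular. The two terms of $Q$ containing $W_{0,1}$ add up to $2Y^{\ev}W^{\ev}-2Y^{\od}W^{\od}$. Hence the sum $Q'$ of the other terms equals $2Y^{\od}W^{\od}+O(1)$.

With $G=\dd Y_0/(Y_0-Y)$, the recursion kernel is $G^{\od}/(2Y^{\od}\dd X)$. The ratio $G^{\od}/Y^{\od}$ is regular, and so is $G^{\ev}W^{\ev}$. Omitting the factor $\dd X_1\cdots\dd X_n$, the right-hand side of~\eqref{eq:TR} is therefore
\[
\sum_\zeta\Res_{Y=\zeta}\frac{G^{\od}Q'}{2Y^{\od}}\,\dd X
=\sum_\zeta\Res_{Y=\zeta}G^{\od}W^{\od}\,\dd X
=\sum_\zeta\Res_{Y=\zeta}GW\,\dd X .
\]
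The functions $\xi_a$ and the vector field $D$ are holomorphic on $\CP^1$ away from the points $\zeta$. The same holds for $W\dd X$, which is a linear combination of the forms $\dd(D^d\xi_a)$. By the residue theorem the last sum is $W(Y_0)\,\dd X_0$, as required.
\end{proof}

It remains to prove Lemmas~\ref{lem:xi} and~\ref{lem:loop}. From now on, expansions in $z$ are taken at the critical point $Y=1$.

\subsection{Two expansions of $\xi_a$}

Introduce the odd Laurent series
\[
\phi_a(z)=\exp\Bigl(\sum_{j\geq1}\frac{B_{j+1}(\frac{a+1}r)}{j(j+1)}\,u^j(-D)^{-j}\Bigr)z^{-1}
\ \in\ z^{-1}\C[[uz^2]].
\]
It satisfies
\begin{equation}\label{eq:dphi}
\partial_u\phi_a=\sum_{j\geq1}\beta_{a,j}D^{-j}\phi_a .
\end{equation}

\begin{lemma}\label{lem:xi}
\textup{(a)} Near $Y=0$, with $k=rp+r-1-a$ and $0^0=1$, we have
\[
\xi_a=\sum_{p\geq0}\frac{(k/r)^p}{p!}\,e^{kX/r}.
\]
\textup{(b)} Near $Y=1$ we have $\xi_a^{\od}=\phi_a|_{u=1}$.
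\end{lemma}

\begin{proof}
(a) The local coordinate $E=e^{X/r}=Ye^{-Y^r/r}$ satisfies $\dd E/E=(1-Y^r)\,\dd Y/Y$. So the coefficient of $E^k$ in $\xi_a$ is
\[
\Res_{Y=0}\,\xi_aE^{-k}\frac{\dd E}{E}=\Res_{Y=0}\,Y^{r-1-a-k}e^{kY^r/r}\frac{\dd Y}Y .
\]
This is $(k/r)^p/p!$ if $k=rp+r-1-a$ with $p\geq0$, and zero otherwise.

(b) Put $\alpha=(a+1)/r$ and $s=Y^r$, so that $\xi_a=s^{1-\alpha}/(1-s)$. As $z$ runs through the real line, $s$ runs from $\infty$ to $0$. For $w>0$ we get
\[
\int_{-\infty}^{\infty}\xi_a\,e^{-wz^2/2}z\,\dd z
=e^w\int_0^\infty s^{w-\alpha}e^{-ws}\,\dd s
=e^ww^{\alpha-1-w}\,\Gamma(w+1-\alpha).
\]
By Stirling's series~\cite[5.11.8]{DLMF} and the symmetry of the Bernoulli polynomials, the asymptotic expansion of the right-hand side as $w\to+\infty$ is
\[
\sqrt{\frac{2\pi}w}\,\exp\Bigl(\sum_{j\geq1}\frac{B_{j+1}(\alpha)}{j(j+1)}\,w^{-j}\Bigr).
\]
By Laplace's method, the expansion of the left-hand side is obtained by integrating the series of $\xi_a$ term by term. Even terms give zero, and by~\eqref{eq:Dz} the term $(-D)^{-d}z^{-1}$ gives $\sqrt{2\pi/w}\,w^{-d}$. Comparing the two expansions proves the claim.
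\end{proof}

\subsection{The one-point and two-point functions}

\begin{lemma}\label{lem:unstable}
Taking odd parts in $z$, we have
\begin{align*}
W_{0,1}^{\od}(z)&=\frac1r\,D^{-1}\xi^{\od}_{\bar0}(z),\\
W_{0,2}^{\od}(Y_1,z)&=\frac1r\sum_a\sum_{d\geq0}D^{d+1}\xi_a(Y_1)\,(-D)^{-d}\xi^{\od}_{\bar a}(z).
\end{align*}
\end{lemma}

\begin{proof}
The first formula follows from $rDY=\xi_{\bar0}-\delta_{r,1}$. For the second, note that
\begin{equation}\label{eq:split}
\begin{split}
(D_1+D_2)\log(Y_1-Y_2)&=\frac{1+\sum_{b=1}^{r-1}Y_1^bY_2^{r-b}}{r(1-Y_1^r)(1-Y_2^r)}\\
&=\frac1r\sum_a\xi_a(Y_1)\,\xi_{\bar a}(Y_2).
\end{split}
\end{equation}
Apply $D_1D_2$ and put $Y_2=Y(z)$. We find that $D_1+D_2$ sends $W^{\od}_{0,2}(Y_1,z)$ to $\frac1r\sum_aD\xi_a(Y_1)\,D\xi^{\od}_{\bar a}(z)$. It sends the proposed series to the same expression, because the sum over $d$ telescopes. Finally, $D_1+D_2$ is injective on odd Laurent series in $z$ over $\C(Y_1)$, since it turns a leading term $fz^l$ into the leading term $-lfz^{l-2}$.
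\end{proof}

When both points are close to $Y=1$ we can write
\begin{equation}\label{eq:h}
W_{0,2}(z_1,z_2)=\frac1{z_1z_2}\Bigl(\frac1{(z_1-z_2)^2}+h(z_1,z_2)\Bigr)
\end{equation}
with $h$ holomorphic and symmetric. We will not need to compute $h$.

\subsection{The current}

Define
\[
J(z)=\sum_a\sum_{d\in\Z}D^{d+1}\phi_a(z)\,P^a_d=J_+(z)+J_-(z),
\]
where
\[
J_+=\sum_a\sum_{d\geq0}D^{d+1}\phi_a\,\frac{\partial}{\partial t^a_d},\qquad
J_-=\frac1{r\hbar}\sum_a\sum_{d\geq0}q^a_d\,(-D)^{-d}\phi_{\bar a}.
\]
The coefficient of each monomial $u^lz^k$ in $J(z)$ is a finite combination of the operators $P^a_d$. In $\nor{J(z)^2}$ it is a combination of products $\nor{P^a_dP^b_{d'}}$ with $d+d'$ fixed. Like $A$, such a combination acts on $\C[\hbar^{\pm1}][[u,t]]$, since only finitely many terms contribute to each coefficient of the result.

\begin{lemma}\label{lem:V}
The partition function $Z$ is annihilated by
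\[
V(z)=[\nor{J(z)^2}]_{<0}+\frac1\hbar\Bigl(\frac1{4z^4}+\frac{u\,h(0,0)}{z^2}\Bigr).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:dphi} and Lemma~\ref{lem:A},
\[
\partial_uJ=\sum_{a,d,j}\beta_{a,j}D^{d+1-j}\phi_a\,P^a_d
=\sum_{a,d,j}\beta_{a,j}D^{d+1}\phi_a\,P^a_{d+j}=[A,J].
\]
Thus $J(z)$ commutes with $\partial_u-A$. So does
\[
J(z_1)J(z_2)=\nor{J(z_1)J(z_2)}+\hbar^{-1}C(z_1,z_2),
\]
where
\[
C=\hbar\,[J_+(z_1),J_-(z_2)]=\frac1r\sum_a\sum_{d\geq0}D^{d+1}\phi_a(z_1)\,(-D)^{-d}\phi_{\bar a}(z_2).
\]
Write $C=\sum_{l\geq0}u^lC_l$. The series $C_l$ is homogeneous of degree $2l-4$ in $z_1,z_2$. By Lemmas~\ref{lem:xi}(b) and~\ref{lem:unstable}, $\sum_lC_l$ is the part of~\eqref{eq:h} that is odd in both variables, expanded for $|z_2|<|z_1|$. Hence $z_1z_2C_l$ is a polynomial for $l\geq1$, and $z_1z_2C_1=h(0,0)$.

A series independent of $u$ and $t$ commutes with $\partial_u-A$. We may therefore subtract $C_0/\hbar$ from $J(z_1)J(z_2)$, after which we can set $z_1=z_2=z$. Taking the polar part removes the $C_l$ with $l\geq2$, and adding $1/(4\hbar z^4)$ gives $V(z)$. So $V(z)$ commutes with $\partial_u-A$, and
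\[
\partial_u(VZ)=A(VZ).
\]
This equation determines $VZ$, order by order in $u$, from its value at $u=0$.

At $u=0$ all the $\phi_a$ equal $z^{-1}$. In the variables of~\eqref{eq:Z0} we have
\[
\sum_a\frac{\partial}{\partial t^a_d}=r\frac{\partial}{\partial T^1_d},\qquad \sum_aq^a_d=T^1_d-\delta_{d,1}.
\]
By~\eqref{eq:Dz}, $J|_{u=0}$ is thus $r$ times the operator $J^{\pt}$ of the factor $Z^{\pt}(r^2\hbar;T^1)$, and $V|_{u=0}$ is $r^2$ times the operator of Theorem~\ref{thm:WK} for that factor. So $VZ$ vanishes at $u=0$, and hence identically.
\end{proof}

\subsection{Loop equations}

\begin{lemma}\label{lem:loop}
Let $2g-1+n>0$ and let $Y_1,\dots,Y_n$ be generic. At every critical point, $W^{\ev}_{g,n+1}(z,Y_{[n]})$ and the function $Q$ of~\eqref{eq:Q} are regular.
\end{lemma}

\begin{proof}
The rotation $Y\mapsto\zeta Y$ preserves $z$ and $D$ and multiplies $\xi_a$ by $\zeta^{-1-a}$. Applied to all arguments, it multiplies each $W_{g,n}$, stable or not, by $\zeta^{2-2g-n}$. It therefore multiplies all the terms of $Q$ by the same constant, and it is enough to work at $Y=1$.

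The functions $\xi_a$, $W_{0,1}$, and $W_{0,2}(\cdot,Y_i)$ have at most simple poles there, so their even parts are regular. Since $D$ preserves $\C[[z^2]]$, the even part of every $D^d\xi_a$ is regular. This proves the first claim.

Split each term of $Q$ into even and odd parts in the arguments $z$ and $-z$. The mixed terms cancel, since $Q$ is even, and the even--even terms are regular. So $-Q$ has the same polar part as
\begin{equation}\label{eq:odd}
W^{\od\od}_{g-1,n+2}(z,z,Y_{[n]})
+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=[n]}}
W^{\od}_{g_1,|I_1|+1}(z,Y_{I_1})\,W^{\od}_{g_2,|I_2|+1}(z,Y_{I_2}),
\end{equation}
where $\od\od$ denotes the part odd in each of the first two arguments. For $(g,n)=(1,0)$ the first term is to be read as the polar part of $-W_{0,2}(z,-z)$. By~\eqref{eq:h} and the symmetry of $h$, this is $1/(4z^4)+h(0,0)/z^2$.

On the other hand, dividing $VZ=0$ by $Z$ shows that
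\begin{equation}\label{eq:conn}
J_+^2\cF+(J_+\cF+J_-)^2+\frac1\hbar\Bigl(\frac1{4z^4}+\frac{u\,h(0,0)}{z^2}\Bigr)
\end{equation}
has no negative powers of $z$. This series is homogeneous of weight $-10$ if $z$, $u$, $\hbar$, $t^a_d$ have weights $1$, $-2$, $6$, $2-2d$. Hence it has only finitely many monomials with given powers of $z$ and $\hbar$ and given degree in $t$. We may therefore set $u=1$ and apply the derivations
\[
\nabla_i=\sum_a\sum_{d\geq0}D^{d+1}\xi_a(Y_i)\frac{\partial}{\partial t^a_d}.
\]
Write $\nabla_I=\prod_{i\in I}\nabla_i$. By~\eqref{eq:W} and Lemma~\ref{lem:xi}(b), at $u=1$ and $t=0$ we have
\begin{align*}
\nabla_IJ_+^2\cF&=\sum_{g\,:\,2g+|I|>0}\hbar^{g-1}\,W^{\od\od}_{g,|I|+2}(z,z,Y_I),\\
\nabla_I(J_+\cF+J_-)&=\sum_{g\geq0}\hbar^{g-1}\,W^{\od}_{g,|I|+1}(z,Y_I).
\end{align*}
In the second line $J_+\cF$ gives the stable terms, and $J_-$ gives $W^{\od}_{0,1}$ and $W^{\od}_{0,2}$ by Lemma~\ref{lem:unstable}. Now apply $\nabla_{[n]}$ to~\eqref{eq:conn}, set $t=0$, and take the coefficient of $\hbar^{g-2}$. By the Leibniz rule the result is~\eqref{eq:odd}, which is therefore regular.
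\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}\label{rem:unstable}
For $(g,n)=(0,1)$ and $(0,2)$ there is no moduli space. By the usual convention, the integral in~\eqref{eq:F} is $r/k_1^2$ and $1/(k_1+k_2)$, respectively, when $m$ is an integer, and zero otherwise. Lemma~\ref{lem:xi}(a) and~\eqref{eq:split} then give
\begin{gather*}
r^{1+1/r}D^2F_{0,1}=DY,\\
(D_1+D_2)D_1D_2\Bigl(F_{0,2}-\log\frac{Y_1-Y_2}{e^{x_1}-e^{x_2}}\Bigr)=0 .
\end{gather*}
The operators $D$ and $D_1+D_2$ are injective on power series in the $e^{x_i}$ without constant term. So we obtain the standard unstable identities
\[
\dd F_{0,1}=\cW_{0,1},\qquad
\dd_1\dd_2F_{0,2}=\cW_{0,2}-\frac{\dd e^{x_1}\,\dd e^{x_2}}{(e^{x_1}-e^{x_2})^2}.
\]
\end{remark}

\end{document}
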